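\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notrem}[theorem]{Notation and Remarks}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\join}{\operatorname{Join}}

\begin{document}

\title[On Zak's normality conjecture]{On Zak's normality conjecture: counterexamples and the sharp bound for linear normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zak proved that a smooth projective variety of dimension $n$ and codimension $c$ is linearly normal if $n>2c-2$. He conjectured that every projective variety, smooth or not, is $k$-normal if $n>(k+1)(c-1)$.

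We determine, in characteristic zero, all pairs $(n,c)$ for which linear normality can fail. Zak's bound holds for arbitrary singularities if $c\leq 9$ and is false for every $c\geq 10$. In the latter range the largest dimension of a variety which is not linearly normal is exactly $1+\lfloor (c+2)^2/8\rfloor$, and it is attained by projections of rational normal scrolls.

Moreover, the conjecture fails for every $k\geq 1$, even for normal varieties with rational singularities. In each fixed codimension $c\geq 2$ there are counterexamples whose dimension is exponential in $k$. For local complete intersections, on the other hand, the case $k=1$ is true in all codimensions.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed of characteristic zero. A variety in $\PP^N$ is an integral closed subscheme of positive dimension.

Let $X\subset\PP^N$ be a non-degenerate variety of dimension $n$ and codimension $c\geq 2$. It is called \emph{$k$-normal} if every section of $\OO_X(k)$ is the restriction of a form of degree $k$, that is, if $H^1(\II_X(k))=0$. For $k=1$ one says \emph{linearly normal}. Confirming a conjecture of R.~Hartshorne \cite{Ha}, F.~L.~Zak showed that a smooth $X$ is linearly normal if $n>2c-2$. The only smooth exceptions with $n=2c-2$ are the projections of the four Severi varieties, for which $c=2,3,5,9$ (cf.\ \cite{Z}).

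Zak later proposed a far-reaching extension, namely that $H^i(\II_X(j))=0$ whenever $i\geq1$, $j\geq 0$ and $i+j<n/(c-1)$. This conjecture does not assume that $X$ is smooth; see the introduction of \cite{DM} and Section 5 of \cite{GP}. For $i=1$ it reads
\begin{equation}\label{conj}
n>(k+1)(c-1)\quad\Longrightarrow\quad X\text{ is $k$-normal}.
\end{equation}

For smooth varieties, results on higher normality were obtained by Z.~Ran \cite{Ra} and by A.~Alzati and G.~Ottaviani \cite{AO} in codimension two, and by C.~Brandigi \cite{Br} in higher codimension. For singular varieties, the case $k=1$, $c=2$ of \eqref{conj} follows from Severi's theorem on the Veronese surface (cf.\ \cite{DM}). If the singular locus has dimension $b$, then Zak's theorem, applied to a smooth linear section, gives linear normality for $n>2c-1+b$. L.~Chiantini and C.~Ciliberto \cite{CC} extended Zak's theorem to singular varieties which satisfy suitable tangential conditions. None of these results decides \eqref{conj}, even for $k=1$. So we begin with the following problem:

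\medskip
\begin{enumerate}
\item[(1.2)] Find all pairs $(n,c)$ for which some non-degenerate variety of dimension $n$ and codimension $c$ is not linearly normal.
\end{enumerate}
\medskip

To state the answer, put
\[
\nu(c):=\begin{cases}2c-2&\text{if }2\leq c\leq 9,\\[2pt]
1+\big\lfloor (c+2)^2/8\big\rfloor&\text{if }c\geq 10.\end{cases}
\]
Our main result, Theorem~\ref{main}, says that \emph{such a variety exists if and only if $n\leq\nu(c)$}. Thus \eqref{conj} holds for $k=1$ precisely in the codimensions $c\leq 9$. The first counterexample is a $19$-fold in $\PP^{29}$.

The inequality $n\leq \nu(c)$ is proved in Theorem~\ref{upper}. Write $X$ as an isomorphic projection of a variety $Y\subset\PP^{N+1}$. The center of projection lies on no Zariski tangent space of $Y$. The main point is Lemma~\ref{key}: if $j$ general tangent spaces of $Y$ have a common point, then the whole $j$-th secant variety of $Y$ is covered by Zariski tangent spaces. For $j=2$ this is a form of the theorem of W.~Fulton and J.~Hansen on tangent and secant varieties \cite{FH}. Our proof is elementary, and its use for $j\geq 4$ produces the quadratic bound.

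Sections 4, 5 and 6 contain the counterexamples. Theorem~\ref{normal} shows that, for every $k\geq1$, the ratio $n/c$ is unbounded among the varieties with rational singularities which are not $k$-normal. Theorem~\ref{scroll} gives projections of rational normal scrolls which attain $\nu(c)$ for $c\geq 10$, and others which are not $k$-normal and have dimension of order $c^{k+1}$. Theorem~\ref{fixed} shows that in any fixed codimension $c\geq2$ no bound polynomial in $k$ can replace the one in \eqref{conj}.

In Section 7 we show that Zak's bound for linear normality remains valid for local complete intersections, whatever the size of the singular locus. All our counterexamples are built from singular constructions, and we make no claim about \eqref{conj} for smooth varieties when $k\geq2$.

\section{Preliminaries}

\begin{notrem}\label{sections}
(A) Let $X\subset\PP^N$ be a variety with homogeneous coordinate ring $R$. Choose linear forms without common zero on $X$. Then $H^0(\OO_X(k))$ consists of the homogeneous fractions $s$ of degree $k$ which lie in $R[1/x]$ for each chosen form $x$. So $X$ is not $k$-normal if and only if some such $s$ does not belong to $R$.

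\smallskip\noindent
(B) Let $\dim X\geq 2$, and let $X'$ be the intersection of $X$ with a general hypersurface $\{F=0\}$ of degree $d$. By Bertini's theorem $X'$ is a variety. The kernel of $H^0(\OO_X(k))\to H^0(\OO_{X'}(k))$ is $KF$ if $d=k$, and zero if $d>k$. Hence, if $d\geq k$ and $X$ is not $k$-normal, neither is $X'$. It also follows that for non-degenerate $X$ the variety $X'$ spans $\PP^N$ if $d\geq2$, and spans the hyperplane if $d=1$.\qed
\end{notrem}

\begin{notrem}\label{tangent}
(A) Let $Y\subset\PP(V)$ be a variety with affine cone $C\subset V$. For $u\in C\setminus\{0\}$ let
\[
T_u:=\{w\in V\mid dF_u(w)=0\text{ for all }F\in I(Y)\}
\]
be the Zariski tangent space, and put $\TT(Y):=\bigcup_u\PP(T_u)$. The union includes the singular points. It is closed, being the projection of a closed subset of $Y\times\PP(V)$.

\smallskip\noindent
(B) Let $X\subset\PP^N$ be a variety and $s\in H^0(\OO_X(1))$. The \emph{graph} of $s$ is the image $Y\subset\PP^{N+1}$ of $x\mapsto(x:s(x))$. Denote the last coordinate by $T$. Projection from $p=(0:\dots:0:1)$ maps $Y$ isomorphically onto $X$. Near any point of $X$ we have $s=F/G$ with forms $F,G$ such that $G$ does not vanish at that point. As $GT-F\in I(Y)$, we get
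\[
p\notin\TT(Y).
\]
If $X$ is non-degenerate and $s$ is not a linear form, then $Y$ is non-degenerate.\qed
\end{notrem}

\begin{notrem}\label{secant}
(A) Let $Y\subsetneq\PP(V)$ be a non-degenerate variety with affine cone $C$. The $j$-th secant variety $\sigma_j(Y)$ is the variety whose cone is the closure of $\{x_1+\dots+x_j\mid x_i\in C\}$. Let $g\geq 2$ be the least integer with $\sigma_g(Y)=\PP(V)$. For general $x_1,\dots,x_j\in C$ put
\[
d_j:=\dim\sigma_j(Y)-\dim\sigma_{j-1}(Y),\qquad e_j:=\dim(T_{x_1}\cap\dots\cap T_{x_j}),
\]
where $j\geq2$ and $j\geq 1$, respectively. Terracini's lemma (cf.\ \cite{Z}) states that
\[
\dim(T_{x_1}+\dots+T_{x_j})=\dim\sigma_j(Y)+1.
\]

\smallskip\noindent
(B) A classical lemma of Palatini says that
\begin{equation}\label{palatini}
d_g\geq1\qquad\text{and}\qquad d_j\geq 2\quad\text{for }2\leq j<g.
\end{equation}
We recall the argument. Let $2\leq j\leq g$. The vertex of $\sigma_{j-1}(Y)$ is a proper linear subspace, so it does not contain a general point $y\in Y$. Hence $\join(y,\sigma_{j-1}(Y))$ is larger than $\sigma_{j-1}(Y)$, and $d_j\geq1$. If $d_j=1$, this join equals $\sigma_j(Y)$. Then the vertex of $\sigma_j(Y)$ contains $Y$, and so $j=g$.\qed
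\end{notrem}

\section{Possible Dimensions}

In this section we prove the upper bound. Nothing is assumed about the singularities.

\begin{theorem}\label{upper}
Let $X\subset\PP^N$ be a non-degenerate variety of dimension $n$ and codimension $c\geq2$. If $n>\nu(c)$, then $X$ is linearly normal.
\end{theorem}

The proof rests on two lemmas, for which we use Notation and Remarks~\ref{secant}.

\begin{lemma}\label{key}
Let $j\geq2$. If $e_j>0$, then $\sigma_j(Y)\subseteq\TT(Y)$.
\end{lemma}

\begin{proof}
Consider the morphism
\[
C^j\longrightarrow V^{j-1},\qquad(x_1,\dots,x_j)\longmapsto(x_2-x_1,\dots,x_j-x_1).
\]
Its fibre through a general point $(x_1,\dots,x_j)$ is identified with
\[
\Gamma:=\{v\in V\mid x_i+v\in C\text{ for }i=1,\dots,j\},
\]
and the kernel of its differential at this point with $T_{x_1}\cap\dots\cap T_{x_j}$. By generic smoothness, $\dim\Gamma\geq e_j>0$. So $\Gamma$ contains a closed affine curve, whose closure in $\PP(V\oplus K)$ meets the hyperplane at infinity. A formal branch at such a point is given by $u\in V[[\varepsilon]]$ and $0\neq\tau\in K[[\varepsilon]]$ with $u(0)\neq0$ and $\tau(0)=0$. Since $C$ is a cone,
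\begin{equation}\label{arc}
F(u+\tau x_i)=0\qquad\text{for all homogeneous }F\in I(Y)\text{ and all }i.
\end{equation}
In particular $u(0)\in C\setminus\{0\}$.

Fix non-zero scalars $a_1,\dots,a_j$ with sum $0$, and put $w:=\sum a_ix_i$. By \eqref{arc} and Taylor's formula,
\[
0=\sum_i a_iF(u+\tau x_i)\equiv\tau\, dF_u(w)\pmod{\tau^2}.
\]
Dividing by $\tau$ and setting $\varepsilon=0$, we obtain $dF_{u(0)}(w)=0$. Therefore $w\in T_{u(0)}$. As the $x_i$ vary, the vectors $w$ are dense in the cone over $\sigma_j(Y)$. Since $\TT(Y)$ is closed, the lemma follows.
\end{proof}

\begin{lemma}\label{count}
For all $j\geq2$ we have
\[
e_j\geq\dim Y+1-d_2-(j-2)(d_2-d_3).
\]
\end{lemma}

\begin{proof}
Write $T_i:=T_{x_i}$. We have $e_1=\dim Y+1$, and $e_1-e_2=d_2$ by Terracini's lemma. Let $i\geq3$. Then $e_{i-1}-e_i$ is the dimension of the image of $T_1\cap\dots\cap T_{i-1}$ in $V/T_i$. This image lies in the intersection of the images of $T_1$ and $T_2$. Again by Terracini's lemma, each of these two images has dimension $d_2$, and their sum has dimension $d_2+d_3$. Hence $e_{i-1}-e_i\leq d_2-d_3$. Now add these inequalities.
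\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Suppose that $s\in H^0(\OO_X(1))$ is not a linear form, and let $Y\subset\PP^{N+1}$ be its graph. Then $\TT(Y)\neq\PP^{N+1}=\sigma_g(Y)$, and so $e_g=0$ by Lemma~\ref{key}. Together with Lemma~\ref{count} this gives
\begin{equation}\label{basic}
n+1\leq(g-1)d_2-(g-2)d_3,\qquad d_2+\dots+d_g=c+1.
\end{equation}

If $g=2$, then $n\leq c\leq 2c-2$. If $g=3$, then $n+1\leq 2(c+1)-3d_3$, so again $n\leq 2c-2$. Note that $2c-2\leq\nu(c)$ for all $c\geq 2$.

Let $g\geq4$, and put $m:=g-1\geq3$. By \eqref{palatini} we have $d_3\geq2$ and $d_3+\dots+d_g\geq 2m-3$. Thus $d_2\leq c+4-2m$, and \eqref{basic} yields
\begin{equation}\label{quadratic}
n\leq 1+m(c+2-2m)=1+\frac{(c+2)^2}{8}-2\Big(m-\frac{c+2}{4}\Big)^2.
\end{equation}
For $c\geq10$ this shows $n\leq\nu(c)$. For $c\leq9$ the right-hand side is decreasing in $m\geq3$, whence $n\leq 3c-11\leq 2c-2=\nu(c)$.
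\end{proof}

\section{Counterexamples in the Normal Case}

Here we show that \eqref{conj} fails for varieties with rational singularities. Recall that such varieties are normal and Cohen--Macaulay.

\begin{notrem}\label{kempf}
(A) We use the following theorem of G.~Kempf \cite[Theorem 0]{Ke}. Let $G$ be a connected reductive group and $P$ a parabolic subgroup. Let $W$ be a $P$-submodule of a finite-dimensional $G$-module, and assume that the unipotent radical of $P$ acts trivially on $W$. Then $GW$ is closed and normal. If $G\times^PW\to GW$ is birational, then $GW$ has rational singularities.

\smallskip\noindent
(B) Let $m\geq3$ and $r\geq0$. Let $V$ be the space of pairs $(Z,U)$, where $Z$ is a symmetric $m\times m$ matrix and $U$ is an $m\times r$ matrix. Define $Y_{m,r}\subset\PP(V)$ by its cone
\[
\{(\lambda vv^t,U)\mid\lambda\in K,\ 0\neq v\in K^m,\ v^tU=0\}.
\]
Let $G=\mathrm{GL}_m$ act by $\gamma(Z,U)=(\gamma Z\gamma^t,(\gamma^t)^{-1}U)$. Fix $v_0\neq0$, let $P$ be the stabilizer of $Kv_0$, and put $W:=\{(\lambda v_0v_0^t,U)\mid v_0^tU=0\}$. The cone above is $GW$. The unipotent radical of $P$ consists of the matrices $1+v_0a^t$ with $a^tv_0=0$, and these act trivially on $W$. A non-zero $Z$ determines the line $Kv$, so $G\times^PW\to GW$ is birational. Therefore $Y_{m,r}$ has rational singularities and dimension $(r+1)(m-1)$. It is non-degenerate, since its cone contains all $(vv^t,0)$ and all $(0,U)$ with $U$ of rank one.\qed
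\end{notrem}

\begin{theorem}\label{normal}
Let $k\geq1$, $m\geq3$ and $r\geq0$. There is a non-degenerate variety with rational singularities which is not $k$-normal and has
\[
n=(r+1)(m-1),\qquad c=\binom m2+r-1.
\]
In particular, for every $k\geq1$ the ratio $n/c$ is unbounded among such varieties, and \eqref{conj} is false.
\end{theorem}

\begin{proof}
First let $k=1$. We project $Y_{m,r}$ from the point $(1_m,0)$, where $1_m$ is the identity matrix. The coordinate ring $R$ of the image $X$ is generated by the $Z_{\alpha\beta}$ and $Z_{\alpha\alpha}-Z_{\beta\beta}$ with $\alpha\neq\beta$, and by the entries $U_{\alpha i}$. The coordinate ring of $Y_{m,r}$ is $R[s]$ with $s:=Z_{11}$. We have $s\notin R$ because $Y_{m,r}$ is non-degenerate, and each diagonal entry of $Z$ is congruent to $s$ modulo $R_1$. For pairwise distinct $\alpha,\beta,\delta$ the following equations hold on $Y_{m,r}$:
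\begin{align*}
Z_{\delta\delta}Z_{\alpha\beta}&=Z_{\alpha\delta}Z_{\beta\delta},\\
Z_{\delta\delta}(Z_{\alpha\alpha}-Z_{\beta\beta})&=Z_{\alpha\delta}^2-Z_{\beta\delta}^2,\\
Z_{\alpha\alpha}U_{\alpha i}&=-\textstyle\sum_{\mu\neq\alpha}Z_{\alpha\mu}U_{\mu i}.
\end{align*}
As $m\geq3$, they show that $sR_1\subseteq R$. Moreover $Z_{11}Z_{22}=Z_{12}^2$ gives $s^2\in R$. So $R[s]=R\oplus Ks$. Hence $X\cong Y_{m,r}$, and $X$ is not linearly normal. It spans a space of dimension $\binom{m+1}2+rm-2$, which gives the stated codimension.

Now let $k\geq2$, and let $\varphi:\PP^N\to\PP^N$ raise each coordinate to the $k$-th power. Put $X':=\varphi^{-1}(\gamma X)$ for general $\gamma\in\mathrm{GL}_{N+1}$. The morphism
\[
\mathrm{GL}_{N+1}\times\PP^N\longrightarrow\PP^N,\qquad(\gamma,y)\longmapsto\gamma^{-1}\varphi(y),
\]
is smooth. So the preimage of $X$ has rational singularities, and so does its general fibre $X'$ over $\mathrm{GL}_{N+1}$. By \cite{FH}, the preimage of the diagonal under a morphism from an irreducible complete variety to $\PP^N\times\PP^N$ is connected if the image has dimension $>N$. Applied to $\gamma X\times\PP^N$, this shows that $X'$ is connected. Being normal, $X'$ is a variety, and its dimension is $n$.

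The span of $X'$ is stable under multiplication of the coordinates by $k$-th roots of unity. So it is a coordinate subspace, and it equals $\PP^N$ because $\gamma X$ is non-degenerate. Finally, $\varphi$ is finite and flat, and $\OO_{\PP^N}$ is a direct summand of $\varphi_*\OO_{\PP^N}$. Therefore
\[
H^1(\II_{X'}(k))=H^1(\II_{\gamma X}(1)\otimes\varphi_*\OO_{\PP^N})\supseteq H^1(\II_{\gamma X}(1))\neq0.
\]
For the last assertion, note that $n/c$ tends to $m-1$ as $r\to\infty$.
\end{proof}

\section{Counterexamples in the General Case}

If normality is not required, projections of rational normal scrolls give much larger dimensions.

\begin{theorem}\label{scroll}
\begin{enumerate}
\item[(a)] Let $m\geq2$ and $r\geq1$. There is a non-degenerate variety of dimension $rm+1$ and codimension $2m+r-2$ which is not linearly normal.
\item[(b)] Let $k\geq1$ and $c\geq k+4$. There is a non-degenerate variety of codimension $c$ which is not $k$-normal and has dimension
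\[
n>\Big\lfloor\frac{c-2}{k+2}\Big\rfloor^{k+1}.
\]
\end{enumerate}
In both cases it can be chosen as a birational projection of a smooth rational normal scroll.
\end{theorem}

Both parts come from one construction. For a set $A$ of integers, $kA$ denotes the set of sums of $k$ elements of $A$, with repetitions allowed.

\begin{lemma}\label{gap}
Let $k,m,r\geq1$ and $\{0,1,e-1,e\}\subseteq A\subseteq\{0,\dots,e\}$. Assume that there is an integer $b\notin kA$ with $b\pm1,\dots,b\pm m\in kA$. Then the scroll $S(1,\dots,1,e)$ of dimension $rm+1$ has a non-degenerate birational projection of codimension $|A|+r-2$ which is not $k$-normal.
\end{lemma}

\begin{proof}
Take a variable $t$ of degree $0$ and variables $\lambda$, $w_{i\beta}$ of degree $1$, where $1\leq i\leq r$ and $0\leq\beta<m$. The scroll is parametrized by the $w_{i\beta}$, the $tw_{i\beta}$ and $\lambda,\lambda t,\dots,\lambda t^e$. Put $w_{i,-1}=w_{im}=0$, and let $R$ be the graded algebra generated by
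\[
z_a:=\lambda t^a\quad(a\in A),\qquad y_{i\beta}:=w_{i,\beta-1}-tw_{i\beta}\quad(1\leq i\leq r,\ 0\leq\beta\leq m).
\]
These $|A|+r(m+1)$ generators are linearly independent over $K$. The fraction field of $R$ contains $\lambda=z_0$ and $t=z_1/z_0$, and hence all $w_{i\beta}$. So $X:=\operatorname{Proj}R$ is a birational projection of the scroll, with the stated dimension and codimension.

Put $s:=\lambda^kt^b$. Setting all $w_{i\beta}$ equal to zero and using $b\notin kA$, we see that $s\notin R$. On the other hand,
\[
s=z_0^k(z_1/z_0)^b=z_e^k(z_{e-1}/z_e)^{ke-b}
\]
with $0\leq b\leq ke$, so $s$ lies in $R[1/z_0]$ and in $R[1/z_e]$. The identity $\sum_\beta t^\beta y_{i\beta}=0$ gives
\[
sy_{i\alpha}=-\sum_{\beta\neq\alpha}\lambda^kt^{\,b+\beta-\alpha}\,y_{i\beta}\in R,
\]
because all the exponents $b+\beta-\alpha$ belong to $kA$. Finally $z_a^e=z_0^{e-a}z_e^a$, so $z_0$, $z_e$ and the $y_{i\alpha}$ have no common zero on $X$. Now apply Notation and Remarks~\ref{sections}.(A).
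\end{proof}

\begin{proof}[Proof of Theorem~\ref{scroll}]
(a): Apply Lemma~\ref{gap} with $k=1$, $A=\{0,\dots,2m\}\setminus\{m\}$ and $b=m$.

(b): Let $q:=\lfloor(c-2)/(k+2)\rfloor\geq 1$, and put
\begin{align*}
B_i&:=\{aq^{i-1}\mid0\leq a<q\}\qquad(1\leq i<k),\\
B_k&:=\{-aq^{k-1}\mid1\leq a\leq q\}\cup\{1+aq^{k-1}\mid0\leq a<q\}.
\end{align*}
Then $B_1+\dots+B_k=\{\pm1,\dots,\pm q^k\}$. Choose an integer $M>kq^k$. Put $M_i:=M(k+1)^i$, $b:=M_1+\dots+M_k$, $e:=2b$ and
\[
A:=\{0,1,e-1,e\}\cup\bigcup_{i=1}^k(M_i+B_i).
\]
Then $|A|=(k+1)q+4$ and $b\pm1,\dots,b\pm q^k\in kA$.

Suppose that $b$ is a sum of $k$ elements of $A$, of which $n_i$ lie in $M_i+B_i$. Neither $e-1$ nor $e$ can occur. Hence $b-\sum n_iM_i$ is a multiple of $M$ of absolute value at most $kq^k$, and so it is zero. By uniqueness of expansions in base $k+1$, all $n_i$ equal $1$. Then $0\in B_1+\dots+B_k$, a contradiction.

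So Lemma~\ref{gap} applies with $m=q^k$ and $r=c-2-(k+1)q\geq q$. It gives codimension $c$ and dimension $rq^k+1>q^{k+1}$.
\end{proof}

We can now solve problem (1.2).

\begin{theorem}\label{main}
Let $n\geq1$ and $c\geq2$. A non-degenerate variety of dimension $n$ in $\PP^{n+c}$ which is not linearly normal exists if and only if $n\leq\nu(c)$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{upper}. For the converse, Notation and Remarks~\ref{sections}.(B) allows us to take hyperplane sections, so it suffices to treat $n=\nu(c)$.

If $c\leq9$, apply Theorem~\ref{normal} with $k=1$, $m=3$ and $r=c-2$. If $c\geq10$, let $m$ be an integer nearest to $(c+2)/4$, and apply Theorem~\ref{scroll}.(a) with $r=c+2-2m$. The resulting dimension is the integer on the right-hand side of \eqref{quadratic}. It falls short of $1+(c+2)^2/8$ by at most $1/2$, so it equals $\nu(c)$.
\end{proof}

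\begin{remark}
The following table compares the conjectured bound with the true one.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
c&2&3&5&9&10&11&12&14&18&30\\\hline
2c-2&2&4&8&16&18&20&22&26&34&58\\\hline
\nu(c)&2&4&8&16&19&22&25&33&51&129\\\hline
\end{array}
\]
\centerline{Table 1: The bound for linear normality}

\smallskip\noindent
The last codimension in which they agree is that of the largest projected Severi variety. The $19$-fold in $\PP^{29}$ is the case $m=3$, $r=6$ of Theorem~\ref{scroll}.(a). Theorem~\ref{normal} with $k=1$, $m=4$, $r=6$ gives a normal counterexample of dimension $21$ in $\PP^{32}$.\qed
\end{remark}

\section{Counterexamples in Fixed Codimension}

So far the codimension had to grow with $k$. We now fix it.

\begin{notrem}\label{socle}
(A) Let $m\geq3$ and $j:=\lfloor m/2\rfloor$. Let $\PP^N$ have coordinates $z_1,\dots,z_m$ and $y_I$, where $I$ runs through the $j$-element subsets of $\{1,\dots,m\}$. Thus $N+1=m+\binom mj$. Write $z^I:=\prod_{i\in I}z_i$, and put
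\[
J:=(z_1^2,\dots,z_m^2,f),\qquad f:=\sum_Iy_Iz^I.
\]
This is a variant of J.~McCullough's ideals of large projective dimension \cite{Mc}, and we use his socle argument. The monomial $u:=z_1\cdots z_m$ is not in $J$, as one sees by setting all $y_I$ equal to zero. But $z_iu\in J$, and $y_Iu\equiv(u/z^I)f$ modulo the squares. So $u$ lies in the saturation of $J$.

\smallskip\noindent
(B) Let $\EE$ be the kernel of the map $\OO(-2)^m\oplus\OO(-j-1)\to\OO$ given by the generators of $J$. It is reflexive of rank $m$. The zero set of $J$ is the linear space $\{z=0\}$ of codimension $m\geq 3$, so $c_1(\EE)=-(2m+j+1)$. By (A),
\[
H^1(\EE(m))\neq0.
\]
Outside $\{z=0\}$, the sheaf $\EE$ is a vector bundle, and $\EE_0:=\ker(\OO(-2)^m\to\OO)$ is a subbundle of rank $m-1$. On this open set $\EE_0(4)$ and $\EE(j+3)$ are generated by multiples of the Koszul relations, which are global sections on $\PP^N$.\qed
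\end{notrem}

\begin{theorem}\label{fixed}
Let $m\geq3$, $j=\lfloor m/2\rfloor$ and $N=m+\binom mj-1$. For all $k\geq3m+j-5$ and $2\leq c<N$ there is a non-degenerate variety of codimension $c$ in $\PP^N$ which is not $k$-normal.

In particular, for fixed $c\geq2$ and all large $k$ there is such a variety of dimension at least $2^{2k/7}/k-c$.
\end{theorem}

\begin{proof}
By Notation and Remarks~\ref{sections}.(B), applied with $d=k+1$, it suffices to treat $c=2$. We construct a Bourbaki sequence for $\EE$.

Choose $m-3$ general sections of $\EE_0(4)$. Since this bundle has rank $m-1$ and is generated outside $\{z=0\}$, they are pointwise independent on an open set $\Omega\subseteq\{z\neq0\}$ whose complement in $\PP^N$ has codimension at least $3$. On $\Omega$ the quotient $\mathcal G:=\EE/\OO(-4)^{m-3}$ is a bundle of rank $3$.

Let $a_1,a_2\geq j+4$ and $H:=H^0(\EE(a_1))\oplus H^0(\EE(a_2))$. Multiplying the sections of $\EE(j+3)$ by forms of positive degree, we see that $H^0(\EE(a_i))$ maps onto the sum of the fibres of $\mathcal G(a_i)$ at any two distinct points of $\Omega$. Let $\mathcal X\subset H\times\Omega$ be the scheme on which the two sections are dependent in $\mathcal G$, and let $\Delta$ be the variety of $3\times2$ matrices of rank at most one. Then $\mathcal X$ is a locally trivial fibration over $\Omega$ whose fibre is the product of $\Delta$ with an affine space. So it is integral of codimension two. In the same way, with $\Delta\times\Delta$ in place of $\Delta$, the complement of the diagonal in $\mathcal X\times_H\mathcal X$ is irreducible. Hence the general fibre $X^\circ$ of $\mathcal X\to H$ is either empty or integral of codimension two in $\Omega$.

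A general element of $H$ thus gives an exact sequence on $\PP^N$,
\[
0\longrightarrow\OO(-4)^{m-3}\oplus\OO(-a_1)\oplus\OO(-a_2)\longrightarrow\EE\longrightarrow\mathcal C\longrightarrow0.
\]
By the Hilbert--Burch theorem, $\mathcal C|_\Omega$ is the ideal sheaf of $X^\circ$ twisted by a line bundle. At a scheme point outside $\Omega$ the first term has depth at least $3$ and $\EE$ has depth at least $2$, so $\depth\mathcal C\geq2$. Therefore $\mathcal C$ is torsion-free, and $\mathcal C\cong\II_X(h)$ for a subscheme $X$ which has no associated point outside $\Omega$. So $X$ is the closure of $X^\circ$ with its reduced structure. Comparing first Chern classes gives $h=2m-j-13+a_1+a_2$, and the sequence gives
\[
H^1(\II_X(h+m))\cong H^1(\EE(m))\neq0.
\]
In particular $X$ is neither empty nor a complete intersection, so it is a non-degenerate variety of codimension two. As $a_1$ and $a_2$ vary, $h+m$ takes every value $k\geq3m+j-5$.

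For the last assertion take $m=\lfloor2(k+5)/7\rfloor$ and use $\binom mj\geq2^m/(m+1)$.
\end{proof}

\begin{remark}
For $m=6$ we get a $23$-fold in $\PP^{25}$ which is not $16$-normal, whereas \eqref{conj} predicts $k$-normality for all $k\leq21$.\qed
\end{remark}

\section{Local Complete Intersections}

By Theorem~\ref{normal}, Zak's bound for linear normality does not extend to Cohen--Macaulay varieties. It does extend to local complete intersections.

\begin{theorem}\label{lci}
Let $X\subset\PP^N$ be a variety of dimension $n$ and codimension $c$ which is a local complete intersection. If $n>2c-2$, then $X$ is linearly normal.
\end{theorem}

The use of multisecant lines in questions of normality goes back to Ran \cite{Ra}, and the induction by projection below appears in \cite{Br}. The set $D$ in the next proof is a fibre of the ordered aligned Hilbert scheme construction of \cite{GP}.

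\begin{lemma}\label{trisecant}
Let $X$ be as in Theorem~\ref{lci} and let $s\in H^0(\OO_X(1))$. If $\xi\subset X$ is a subscheme of length $3$ contained in a line $L$, then $s|_\xi$ is the restriction of a linear form on $L$.
\end{lemma}

\begin{proof}
This is clear if $L\subseteq X$. Otherwise choose $[z]\in L\setminus X$ and write $K^{N+1}=V'\oplus Kz$. Let $D\subset\PP(V'\oplus K^3)=\PP^{N+2}$ be the reduced closed set of all $(y:t_1:t_2:t_3)$ such that $Q(t):=\prod(t-t_i)$ divides $F(y+tz)$ for every form $F\in I(X)$. As $[z]\notin X$, we have $y\neq0$ on $D$. So each point of $D$ defines a subscheme of $X$ of length $3$ on a line through $[z]$, and $\xi$ arises in this way.

Near any finite set of points, $\II_X$ is generated by $c$ forms. Their remainders modulo $Q$ have $3c$ coefficients, which define $D$ locally as a set. Hence every component of $D$ has dimension at least $N+2-3c=n+2-2c>0$.

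Regard $s$ as a regular function of degree $1$ on the punctured cone over $X$. On the punctured cone over $D$ we can write
\[
s(y+tz)\equiv a_0+a_1t+a_2t^2\pmod{Q(t)},
\]
where $a_i$ is regular and homogeneous of degree $1-i$. So $a_2\in H^0(\OO_D(-1))=0$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lci}]
We use induction on $c$, the case $c=0$ being clear. Let $\Ch(X)$ be the union of the lines spanned by the subschemes of $X$ of length $2$. It is closed. If $\Ch(X)\neq\PP^N$, projection from a point outside $\Ch(X)$ embeds $X$ in $\PP^{N-1}$, and the induction hypothesis shows that every section of $\OO_X(1)$ is a linear form. So assume that $\Ch(X)=\PP^N$.

Let $s\in H^0(\OO_X(1))$, and let $Y$ and $p$ be as in Notation and Remarks~\ref{tangent}.(B). Then $\Ch(Y)$ avoids $p$ and projects onto $\PP^N$. Thus it contains a hypersurface with an equation
\[
\Phi(x,T)=T^e+\Phi_1(x)T^{e-1}+\dots+\Phi_e(x),\qquad e\geq1,
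\]
where $\Phi_i$ is a form of degree $i$.

Let $[x]\in X$ and $\Phi(x,T_0)=0$. Since $(x:T_0)\in\Ch(Y)$, there is a subscheme $\eta\subset X$ of length $2$ whose span $L$ contains $[x]$, such that $T_0=l(x)$ for the linear form $l$ on $L$ which agrees with $s$ on $\eta$. If $[x]\in\eta$, then $T_0=s(x)$. If not, Lemma~\ref{trisecant}, applied to $\eta\cup\{[x]\}$, gives the same equality. Therefore $\Phi(x,T)=(T-s(x))^e$ on the cone over $X$, and $s=-\Phi_1/e$ is a linear form.
\end{proof}

\begin{remark}
Two questions of sharpness are not answered here. For $k\geq2$, we do not know whether the exponent $k+1$ in Theorem~\ref{scroll}.(b) is optimal. For normal varieties which are not linearly normal, Theorem~\ref{normal} gives dimensions of order $c^{3/2}$, while the upper bound of Theorem~\ref{upper} has order $c^2$.\qed
\end{remark}

\end{document}
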